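\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\MA}{Monge-Amp\`ere}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Sn}{\mathsf{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Monge-Amp\`ere Foliations and Smooth Finsler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the homogeneous \MA\ equation on a Stein manifold that
vanish on a compact smooth submanifold and are merely continuous there.
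Assuming regularity on the normal blowup, Duchamp and Kalka showed that this
singular set has half the real dimension of the ambient manifold and carries
a Finsler metric. We prove the dimension statement without that assumption,
and show that the assumption holds automatically wherever the singular set is
totally real. We then remove real analyticity from their existence and
uniqueness theorems. A smooth Finsler metric arises in this way exactly when
its curvature is uniformly analytic along geodesics, and it determines the
solution globally.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MC$ be a connected Stein manifold of complex dimension $n$, with
complex structure $J$, and let $d^c=i(\bar\partial-\partial)$. We consider
continuous, proper, surjective functions $u:\MC\to[0,R)$, $0<R\le\infty$,
whose zero set $M$ is a smooth submanifold without boundary, and which are
smooth and satisfy
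\begin{equation}\label{eq:MA}
 (dd^cu)^n=0,\qquad dd^cu^2>0
\end{equation}
on $\MC\setminus M$. We call $M$ the \emph{singular set} and $(\MC,M,u)$ a
\emph{model of radius $R$}. These are the standing hypotheses of
\cite[\S2]{DK}. The kernel of $dd^cu$ is tangent to a foliation of
$\MC\setminus M$ by complex curves, the \emph{\MA\ foliation} \cite{BK}. Our
subject is the behavior of $u$ and of this foliation at $M$.

\subsection*{Previous work}
Suppose that $\dim M=n$ and that $u^2$ is a smooth K\"ahler potential on all
of $\MC$. Then $M$ inherits a Riemannian metric. Lempert and Sz\H{o}ke
\cite{LS,Sz} showed that this metric determines the model. Every compact real
analytic Riemannian manifold occurs \cite{Sz,GS}, and Lempert \cite{L93}
showed that no others do. Later work on these models, for example
\cite{HK,BL,So}, is set in the real analytic category.

Duchamp and Kalka \cite{DK} replaced smoothness of $u^2$ by a condition on
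the \emph{normal blowup}, the manifold with boundary obtained from $\MC$ by
replacing each point of $M$ by its sphere of normal rays. Put $\theta=-d^cu$.
We say that $u$ is \emph{regular over} an open set $U\subset M$ if $u$ and
$\theta$ extend smoothly to the part of the boundary above $U$, with
$du\wedge\theta\wedge(d\theta)^{n-1}\neq0$ there. The model is \emph{regular}
if $u$ is regular over $M$.

\begin{theorem}[Duchamp--Kalka]\label{thm:DK}
(a) In a regular model, $M$ is totally real of dimension $n$, and
\begin{equation}\label{eq:F}
 F(v)=\lim_{t\to0^+}\frac{u(c(t))}{t},\qquad v\in T_qM,\quad c(0)=q,\quad c'(0)=Jv,
\end{equation}
is a Finsler metric whose geodesics bound the leaves of the foliation.

(b) Each compact real analytic Finsler manifold comes from a regular model.

(c) Real analytic regular models with isometric metrics are equivalent near
their singular sets.
\end{theorem}

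We know of no later improvement of this theorem.

\subsection*{Results}
We strengthen all three parts. Finsler metrics are smooth and strongly convex
off the zero section, and need not be reversible. Let $F$ be such a metric on
a compact manifold, and let $p$ be a unit vector. In a parallel orthonormal
frame along the geodesic with initial velocity $p$, normal Jacobi fields solve
\[
 y''+K_p(s)\,y=0,
\]
where the symmetric matrix $K_p(s)$, of size $n-1$, represents the curvature.
Let $\Cs_p,\Sn_p$ be the matrix solutions with $\Cs_p(0)=\Sn_p'(0)=I$ and
$\Cs_p'(0)=\Sn_p(0)=0$, and put $A_p=\Cs_p^{-1}\Sn_p$. Define $R(F)$ to be
the supremum of the numbers $R>0$ with the following property: for every $p$,
there is a holomorphic symmetric matrix function on $0<\im z<R$, with
positive definite imaginary part, that has the boundary value $A_p(s)$
wherever $\Cs_p(s)$ is invertible. If there is no such $R$, put $R(F)=0$.

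\begin{theorem}\label{thm:main}
(a) Let $(\MC,M,u)$ be any model. Then $M$ is connected and has dimension
$n$. The set $M_0$ of points at which $M$ is totally real is nonempty, and it
is the largest open set over which $u$ is regular. Formula \eqref{eq:F}
defines a Finsler metric on $M_0$ whose geodesics bound the leaves. In
particular, a model is regular if and only if $M$ is totally real.

(b) A smooth Finsler metric $F$ on a compact connected manifold comes from a
regular model of radius $R$ if and only if $R\le R(F)$. Moreover, $R(F)>0$ if
and only if there is a constant $C$ such that
\begin{equation}\label{eq:curv}
 \|K_p^{(m)}(0)\|\le C^{m+1}m!\qquad\text{for all $p$ and all $m\ge0$.}
\end{equation}

(c) Let $(\MC,M,u)$ and $(\MC',M',u')$ be regular models of the same radius.
Every smooth isometry $(M,F)\to(M',F')$ extends to a unique biholomorphism
$\Phi:\MC\to\MC'$, and $u=u'\circ\Phi$. Conversely, every biholomorphism with
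$u=u'\circ\Phi$ restricts to an isometry.
\end{theorem}

Thus regular models correspond bijectively, up to equivalence, to pairs
$(F,R)$ with $0<R\le R(F)$. Condition \eqref{eq:curv} is strictly weaker than
real analyticity; see Remark~\ref{rem:ex}. Part (a) also weakens considerably
the smoothness of $u^2$ assumed in \cite{LS}.

\begin{corollary}\label{cor:holder}
Suppose that $u^2$ is strictly plurisubharmonic on $\MC$ in the sense of
currents, and that $u=o(\dist(\cdot,M)^{1/2})$ at $M$. Then the model is
regular.
\end{corollary}

\begin{remark}
One question is left open: we neither prove nor disprove that $M_0=M$ in
every model. By part (a), complex tangents of $M$ are the only possible
obstruction to regularity. Lemma~\ref{lem:exist} shows that $M_0$ is dense
unless $M$ contains a nonconstant holomorphic disc.
\end{remark}

Section~\ref{sec:contact} describes $\MC\setminus M$ in terms of a contact
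manifold, and Section~\ref{sec:blowup} collects the analytic tools. Part (a)
is proved in Section~\ref{sec:singular}. Section~\ref{sec:finsler} contains
part (c) and all of part (b) except the construction of the models, which
occupies Section~\ref{sec:models}.

\section{Contact geometry off the singular set}\label{sec:contact}

The product structure described first is that of \cite[\S2]{DK}. We have
$\theta=du\circ J$ and $\frac12dd^cu^2=du\wedge d^cu+u\,dd^cu$. By
\eqref{eq:MA}, $du\ne0$ off $M$, the form $dd^cu$ is positive on
$\xi=\ker du\cap\ker\theta$, and its kernel is a complex line complementary
to $\xi$. So $u$ is plurisubharmonic off $M$, and hence on $\MC$, since it is
minimal on $M$.

Let $X$ be the section of $\ker d\theta$ with $\theta(X)=1$ and $du(X)=0$.
Then $Y=JX$ satisfies $\theta(Y)=0$ and $du(Y)=1$. Both flows preserve
$\theta$ and $du$, so they commute. Fix a level set $N$ of $u$ other than
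$M$. It is a compact contact manifold with contact form $\theta$ and Reeb
field $X$, whose flow we denote by $\nu_s$. The flow of $Y$ gives a
diffeomorphism
\[
 \mu:N\times(0,R)\to\MC\setminus M,\qquad u\circ\mu=r,\qquad \mu^*\theta=\theta .
\]
The leaves are parametrized by the holomorphic maps
\[
 \phi_p(z)=\mu(\nu_sp,r),\qquad z=s+ir,\quad 0<r<R .
\]
Each set $\{u\le\eps\}$ is a retract of $\MC$, hence connected. These sets
are compact and decrease to $M$, so $M$ is connected.

Let $E_p(z):T_pN\otimes\C\to T_{\phi_p(z)}\MC$ be the complex linear
extension of the derivative of $p\mapsto\phi_p(z)$. In holomorphic
coordinates it is holomorphic in $z$. It is surjective, and its kernel
$L_p(z)$ consists of the vectors of $\xi_p\otimes\C$ that are carried to
vectors of type $(0,1)$. Since $-d\theta$ is a $(1,1)$-form that is positive
on $\xi$, the space $L_p(z)$ is a \emph{positive Lagrangian}: $d\theta$
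vanishes on it, and $-i\,d\theta(\ell,\bar\ell)>0$ for $0\ne\ell\in L_p(z)$.
Take real linear coordinates $(a,b)$ on $\xi_p$ in which
\begin{equation}\label{eq:symp}
 d\theta\bigl((a,b),(a',b')\bigr)=b\cdot a'-a\cdot b' .
\end{equation}
Then the positive Lagrangians are exactly the graphs
\begin{equation}\label{eq:siegel}
 \{a=-Ab\},\qquad A=A^T,\quad \im A>0 .
\end{equation}
The complex structure of $N\times(0,R)$ is recovered from $L$ by
\begin{equation}\label{eq:T01}
 T^{0,1}_{(p,r)}=L_p(ir)\oplus\C\,(X+i\partial_r).
\end{equation}
Finally, let $\lambda_p(z)$ be the complex linear form $\theta+i\,du$ at the
point $\phi_p(z)$. It is determined by
\begin{equation}\label{eq:lambda}
 \lambda_p(z)\,E_p(z)=\theta_p ,
\end{equation}
so it too is holomorphic in $z$.

\section{The normal blowup and two estimates}\label{sec:blowup}

If $M=\{y=0\}$ in real coordinates $(x,y)$ on a manifold $W$, then
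$(x,y/|y|,|y|)$ are coordinates on the normal blowup. We need two facts.

\begin{lemma}\label{lem:blowup}
(i) Let $\Psi:P\times[0,\eps)\to W$ be smooth, with $\Psi(p,0)\in M$ and
$\partial_r\Psi(p,0)\notin TM$. Near $r=0$, it lifts to a smooth map into the
blowup that sends $(p,0)$ to the normal ray of $\partial_r\Psi(p,0)$. The
lift is a local diffeomorphism at $(p,0)$ if this boundary map is one at $p$.

(ii) A smooth function on the blowup that is flat (vanishes to infinite
order) along the boundary descends to a smooth function on $W$ that is flat
along $M$.
\end{lemma}

\begin{proof}
For (i), write $y\circ\Psi=r\upsilon$ with $\upsilon$ smooth and nonzero. The
lift is $(x\circ\Psi,\upsilon/|\upsilon|,r|\upsilon|)$. For (ii), each
coordinate vector field on $W$ lifts to $|y|^{-1}$ times a smooth vector
field.
\end{proof}

Write $\Delta_h^m$ for the $m$-th difference with step $h$ in a parameter
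$p\in\R^d$, and $C^\alpha$, for $\alpha>0$ not an integer, for the H\"older
classes. We use their standard description by differences \cite{Tr}: if $f$
is continuous and bounded on a ball and $|\Delta_h^mf|\le C|h|^\beta$ with
$0<\beta<m$, then $f$ is in $C^\alpha$ on smaller balls for every
$\alpha<\beta$, with bounds depending only on these data. The next lemma is
an application of the two-constants theorem, in the manner of the classical
results on separate analyticity.

\begin{lemma}\label{lem:prop}
Let $P\subset\R^d$ be open, and let $\Omega\subset\C$ be a domain containing
a real interval $I$. If $f(p,z)$ is locally bounded on $P\times\Omega$,
holomorphic in $z$, and smooth on $P\times I$, then it is smooth on
$P\times\Omega$.
\end{lemma}

\begin{proof}
Locally in $p$, the holomorphic function $\Delta_h^mf(p,\cdot)$ is bounded on
compact subsets of $\Omega$ and is $O(|h|^m)$ on a fixed subinterval of $I$.
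On any compact subset of $\Omega$ it is therefore $O(|h|^{m\omega})$, where
$\omega>0$ does not depend on $m$. Hence all $p$-derivatives of $f$ exist and
are locally bounded. They are holomorphic in $z$, being locally uniform
limits of difference quotients, and Cauchy's estimates finish the proof.
\end{proof}

The second estimate is a substitute for this argument when reflection across
the real axis is not available.

\begin{lemma}\label{lem:linear}
For each $\omega<1$ there are $t,\eta,C>0$ with the following property. Let
$f$ be a $\C^n$-valued function on $Q=[-1,1]\times[0,t]\subset\C$,
holomorphic in the interior, with $\|f\|_{C^{1/2}(Q)}\le1$. Let $T(s)$ be
real matrices with $\|T(s)\|\le\eta$, and let $0<\delta<1$. If
\[
 |\im f-T\re f|\le\delta\ \text{ on }[-1,1],\qquad
 |f|\le\delta\ \text{ for }\im z\ge t/2,
\]
then $|f(0)|\le C\delta^\omega$.
\end{lemma}

\begin{proof}
Let $1<q<\infty$. Suppose that $V$ is continuous on the closed upper
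half-plane, supported in $|z|\le2$, and has $\bar\partial V$ bounded. Then
\begin{equation}\label{eq:riesz}
 \|V\|_{L^q(\R)}\le C_q\bigl(\|\im V\|_{L^q(\R)}+\sup|\bar\partial V|\bigr).
\end{equation}
Indeed, extend $\bar\partial V$ to $\C$ by Schwarz reflection and let $V_1$
be its Cauchy transform. Then $V_1$ is real on $\R$ and
$|V_1|\le C\sup|\bar\partial V|/(1+|z|)$. Now apply the theorem of M.~Riesz
to the holomorphic function $V-V_1$.

Let $t\le1/4$. Choose a real cutoff $0\le\chi\le1$ that equals $1$ on
$[-\frac12,\frac12]\times[0,\frac t2]$ and vanishes near the top and sides of
$Q$. Put $\Lambda=4\log(1/\delta)$ and $V=\chi e^{-\Lambda z^2}f$. On the
support of $\bar\partial\chi$, either $|f|\le\delta$ or
$e^{-\Lambda s^2}\le\delta$. Hence
$|\bar\partial V|\le C\delta e^{\Lambda t^2}=C\delta^{1-4t^2}$. The weight is
real on $\R$, so $|\im V|\le\eta|V|+\delta\chi$ there. Taking $\eta=1/(2C_q)$
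in \eqref{eq:riesz} gives $\|V\|_{L^q(\R)}\le C\delta^{1-4t^2}$, and so
\[
 \|f\|_{L^q(-t,t)}\le C\delta^{1-8t^2}.
\]
Since $|f(s)|\ge|f(0)|/2$ for $|s|\le|f(0)|^2/4$, we obtain
$|f(0)|^{1+2/q}\le C\delta^{1-8t^2}$. Take $q$ large and $t$ small.
\end{proof}

\section{Regularity at the singular set}\label{sec:singular}

Let $M_0$ be the open set of points $q\in M$ with $T_qM\cap JT_qM=0$. We do
not yet know the dimension of $M$, nor that $M_0$ is nonempty. Near
$q_0\in M_0$ there are holomorphic coordinates $w=x+iy$, centered at $q_0$,
in which $M$ is contained in an $n$-dimensional graph
\[
 \Sigma=\{y=k(x)\},\qquad k(0)=0,\quad k'(0)=0,
\]
with $k$ smooth. We call these \emph{adapted coordinates}.

\subsection{Boundary values of the leaves}
A single holomorphic disc attached to a smooth totally real manifold is
smooth up to the boundary \cite{Ch}. Our first lemma adapts the usual barrier
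argument for its H\"older continuity (see \cite{CGS}). The new point is
smoothness in the parameter $p$, which is initially known only away from the
boundary.

\begin{lemma}\label{lem:speed}
Near each $q_0\in M_0$ we have $|X|=|Y|\le Cu^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\rho=|y-k(x)|^2$. Choose $\eps>0$ and $\kappa\ge2$ so that
$\kappa\rho-|w|^2$ is plurisubharmonic and $\|k'\|\le\frac12$ on
$|w|<4\eps$. Choose $r_0$ so that $\kappa\rho<\eps^2/2$ on
$\{|w|\le3\eps,\ u\le r_0\}$. For $|a|<\eps$, the function
\[
 \sigma_a=\max\bigl(\kappa\rho-|w-a|^2,\,-\eps^2/2\bigr)
\]
is constant where $2\eps\le|w|\le3\eps$ and $u\le r_0$. It thus extends to a
plurisubharmonic function on $\{u<r_0\}$, bounded by $\eps^2/2$ and
nonpositive on $M$. The maximum principle for the bounded subharmonic
functions $\sigma_a\circ\phi_p$ on the strip $0<r<r_0$ gives
$\sigma_a\le\eps^2u/(2r_0)$. Evaluating at $w=x+iy$ with $a=x+ik(x)$, we get
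$\rho\le Cu$ on a neighborhood $B$ of $q_0$.

If $\phi_p(ir)$ is close enough to $q_0$, then the disc
$g(\zeta)=\phi_p(ir+r\zeta/2)$, $|\zeta|\le1$, lies in $B$. To see this, let
$\phi_{p_j}(ir_j)\to q_0$. The discs $\phi_{p_j}(ir_j+r_j\zeta)$,
$|\zeta|<1$, lie in a compact subset of a Stein manifold, so they form a
normal family. Every limit is a holomorphic disc in $M$ centered at
$q_0\in M_0$, and is therefore constant.

Write $g-g(0)=g_1+ig_2$. Then $|g_2|\le\frac12|g_1|+C\sqrt r$, while $g_1$
and $g_2$ have equal $L^2$ norms on the unit circle. So both norms are
$O(\sqrt r)$, and $\frac r2|X|=|g'(0)|\le C\sqrt r$.
\end{proof}

Let $N_0$ be the set of $p\in N$ for which $\mu(p,r)$ converges, as $r\to0$,
to a point $\pi(p)\in M_0$. Put $\mu(p,0)=\pi(p)$.

\begin{lemma}\label{lem:cont}
The set $N_0$ is open, and $\mu$ is continuous on $N_0\times[0,R)$. Near
$z=0$, the maps $\phi_p$ are bounded in $C^{1/2}$, locally uniformly in
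$p\in N_0$. If $\mu(p_j,r_j)\to q_0\in M_0$ and $p_j\to p$, then $p\in N_0$
and $\pi(p)=q_0$. In particular $\pi:N_0\to M_0$ is proper and onto.
\end{lemma}

\begin{proof}
Let $\mu(p_j,r_j)\to q_0$ and $p_j\to p$; we may assume $r_j>0$. By
Lemma~\ref{lem:speed}, an integral curve of $Y$ that passes close to $q_0$
travels a distance at most $2C\sqrt\delta$ while $0<r\le\delta$. Hence
$|\mu(p,\delta)-q_0|\le2C\sqrt\delta$ for all small $\delta$, so
$\pi(p)=q_0$. Fix such a $\delta$. For $p'$ near $p$, the point
$\mu(p',\delta)$ is within $3C\sqrt\delta$ of $q_0$. The same estimate then
shows that $\mu(p',r)$ stays near $q_0$ and converges uniformly as $r\to0$.
The H\"older bound follows from $|\phi_p'(z)|\le C(\im z)^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:smooth}
The map $\mu$ is smooth on $N_0\times[0,R)$.
\end{proposition}

\begin{proof}
Fix $p_0\in N_0$ and $\omega<1$, and let $t,\eta,Q$ be as in
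Lemma~\ref{lem:linear}. Use adapted coordinates at $\pi(p_0)$, so that
$\pi=x+ik(x)$ with $x=x(p)$. Use coordinates on $N$ in which $\nu_s$ is a
translation. For $\eps$ small and $p$ near $p_0$, the set $\phi_p(\eps Q)$
lies in a ball on which $\|k'\|\le\eta$. Consider
\[
 f(z)=\Delta_h^m\phi_p(\eps z).
\]
This function is bounded in $C^{1/2}(Q)$. It is $O(|h|^m)$ for
$\im z\ge t/2$, because $\mu$ is smooth for $r>0$.

For $m=1$ we have $\im f=T\re f$ on $[-1,1]$, where $T$ is a mean value of
$k'$. Lemma~\ref{lem:linear} gives $|\Delta_h\pi|\le C|h|^\omega$. Hence
$\pi$ is locally $C^\alpha$ on $N_0$ for all $\alpha<1$.

Suppose now that $\pi$ is locally $C^\alpha$ on $N_0$ for some noninteger
$\alpha$. Put $\beta=\alpha+\min(\alpha,1)$ and take $m>\beta$. Fix
$s\in[-1,1]$, and let $p'=\nu_{\eps s}p$ and $T(s)=k'(x(p'))$. Let
$\mathcal P$ be the Taylor polynomial of $x$ at $p'$ of degree
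$\lfloor\alpha\rfloor$. For $0\le j\le m$,
\begin{align*}
 x(p'+jh)&=\mathcal P(p'+jh)+e_j,\qquad e_j=O(|h|^\alpha),\\
 k(x(p'+jh))&=k(\mathcal P(p'+jh))+T(s)e_j+O(|h|^\beta).
\end{align*}
The $m$-th difference of $\mathcal P$ vanishes, and that of
$k\circ\mathcal P$ is $O(|h|^m)$. Therefore $|\im f-T\re f|\le C|h|^\beta$ on
$[-1,1]$, and Lemma~\ref{lem:linear} gives
$|\Delta_h^m\pi|\le C|h|^{\beta\omega}$ near $p_0$. Since $p_0$ and $\omega$
are arbitrary, $\pi$ is locally $C^{\alpha'}$ for all $\alpha'<\beta$. By
iteration, $\pi$ is smooth.

Now $\Delta_h^m\phi_p$ is bounded on a fixed small rectangle
$[-\eps,\eps]\times[0,\eps]$ and is $O(|h|^m)$ on its top and bottom. By the
two-constants theorem it is $O(|h|^{m/2})$ on the segment $[0,i\eps]$. Thus
all $p$-derivatives of $\mu$ are bounded up to $r=0$. The equation
$\partial_r\mu=iX\mu$ bounds the remaining derivatives.
\end{proof}

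\subsection{Nondegeneracy}
The maps $E_p(z)$ now extend smoothly to real $z=s$ with $\nu_sp\in N_0$.
There $E_p(s)$ is the complex linear extension of $d\pi\circ d\nu_s$. Since
$TM$ is totally real, its complex rank is the real rank of $d\pi$ at
$\nu_sp$. Call $p\in N_0$ \emph{good} if $d\pi_p$ has rank $n$. If $p$ is
good, then $L$ and $\lambda$ extend smoothly to $(p,0)$, by
\eqref{eq:lambda}.

We shall prove that every point of $N_0$ is good. The use of the lift
$\lambda$ and of a Riemann--Hilbert factorization goes back to Lempert's work
on stationary discs \cite{L81}.

\begin{lemma}\label{lem:factor}
Let $p_0\in N_0$, and use adapted coordinates at $\pi(p_0)$. For some
$\eps>0$ and all $p$ near $p_0$, there are invertible matrices $\Gamma_p(z)$
on the half-disc $\{|z|\le\eps,\ \im z\ge0\}$ with the following properties.
They are continuous, holomorphic in the interior, smooth in $p$ for the
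uniform norm, and
\[
 \Gamma_p(s)\R^n=T_{\phi_p(s)}\Sigma .
\]
The matrix $\hat E_p=\Gamma_p^{-1}E_p$ extends holomorphically to $|z|<\eps$
and is real on the real axis. The point $\nu_sp$ is good for all $s$ outside
a discrete subset of $(-\eps,\eps)$. In particular $\dim M=n$, and $M=\Sigma$
near $\pi(p_0)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff supported in $[-2,2]$ and equal to $1$ on $[-1,1]$,
and put $T_p(s)=\chi(s)\,k'(x(\nu_{\eps s}p))$. In $C^{1/2}$ this function
depends smoothly on $p$, and it is small if $\eps$ is small and $p$ is near
$p_0$. The Cauchy integral $\mathcal Kf(z)=\frac1\pi\int f(s)(s-z)^{-1}ds$
has imaginary part $f$ on $\R$ for real $f$. By Privalov's theorem it is
bounded in $C^{1/2}$ on functions supported in $[-2,2]$. So the equation
\[
 G=I+\mathcal K[T_p\re G]
\]
has a solution close to $I$, given by a Neumann series and smooth in $p$. On
$\R$ it satisfies $\im G=T_p\re G$. Put $\Gamma_p(z)=G(z/\eps)$.

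In real coordinates on $N$, the columns of $E_p(s)$ are tangent to $\Sigma$.
Hence $\hat E_p(s)$ is real, and $\hat E_p$ extends by reflection. It has
rank $n$ for $\im z>0$, hence everywhere off a discrete set.
\end{proof}

\begin{lemma}\label{lem:good}
Let $U\subset M_0$ be open, and suppose that every point of $\pi^{-1}(U)$ is
good. Then $u$ is regular over $U$, and \eqref{eq:F} is a Finsler metric on
$U$. The map $\dot\pi(p)=d\pi(X_p)$ identifies $\pi^{-1}(U)$ with its unit
tangent bundle, $\theta$ with its Hilbert form, and $\nu_s$ with its geodesic
flow.
\end{lemma}

\begin{proof}
Let $p\in\pi^{-1}(U)$. By continuity, $L_p(0)=\ker d\pi_p\otimes\C$ is
Lagrangian in $\xi_p\otimes\C$. In particular $\dot\pi(p)\ne0$. Choose
coordinates \eqref{eq:symp} with $\ker d\pi_p=\{a=0\}$. Near $z=0$ we have
$L_p(z)=\{a=-A(z)b\}$, where $A$ is smooth up to the real axis, real there,
and zero at $0$. For real $b\neq0$ the harmonic function $b^T(\im A)b$ is
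positive by \eqref{eq:siegel}. Hopf's lemma gives $A'(0)>0$.

We claim that the map sending $p$ to the ray of $\dot\pi(p)$ is a local
diffeomorphism. A vector in the kernel of its derivative has the form
$v=(0,b)$ and satisfies $\partial_v\dot\pi=c\,\dot\pi$ for some $c\in\R$.
Therefore
\[
 E_p(s)v=cs\,d\pi(X)+O(s^2).
\]
On the other hand, $(-A(s)b,b)\in\ker E_p(s)$, so
\[
 E_p(s)v=E_p(s)(A(s)b,0)=s\,d\pi(A'(0)b,0)+O(s^2).
\]
Since $d\pi$ is injective on $\{b=0\}\oplus\R X$, we get $A'(0)b=0$. Thus
$v=0$, proving the claim.

The operator $J$ identifies $TM$ with the normal bundle over $U$, and
$\partial_r\mu=J\dot\pi$ at $r=0$. By Lemma~\ref{lem:blowup}(i), $\mu$ lifts
to a local diffeomorphism into the blowup along $\pi^{-1}(U)\times\{0\}$. The
lift is injective because it is open and is injective for $r>0$. It covers
the boundary above $U$ by Lemma~\ref{lem:cont}. As $\mu^*u=r$ and
$\mu^*\theta=\theta$, the function $u$ is regular over $U$.

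The rest follows \cite[\S5]{DK}. Regularity shows that the limit
\eqref{eq:F} exists for every curve differentiable at $0$, and that it
defines a smooth, positive, homogeneous function off the zero section. The
curves $\mu(p,\cdot)$ show that $F(\dot\pi)=1$. Since $\theta$ vanishes on
$\ker d\pi$, we can write $\theta=\ell\circ d\pi$ with
$\ell(p)\in T^*_{\pi(p)}M$ and $\ell(\dot\pi)=1$. For $v\in\ker d\pi$,
\[
 0=d\theta(v,X)=(\partial_v\ell)(\dot\pi)=-\ell(\partial_v\dot\pi).
\]
So $\ell$ is the fiber derivative of $F$ at $\dot\pi$; that is, $\theta$ is
the Hilbert form. The contact condition says that each indicatrix $\{F=1\}$
has nondegenerate second fundamental form. Being a compact star-shaped
hypersurface, it is strongly convex. The Reeb flow of the Hilbert form is the
geodesic flow.
\end{proof}

The next bound uses half-attached discs, as in the Lipschitz estimate of
Sadullaev and Zeriahi \cite{SZ}.

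\begin{lemma}\label{lem:bound}
Each $q_0\in M_0$ has a neighborhood $U_0\subset M_0$ and a constant $C$ such
that $|\lambda_p(0)|\le C$ for all good $p\in\pi^{-1}(U_0)$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a smooth function on the unit circle that vanishes on the
right half but not identically. For small $a,b\in\R^n$ we seek a holomorphic
disc $f$, of class $C^{3/2}$ up to the boundary, with
\[
 \im f-k(\re f)=\chi b\ \text{ on }|\zeta|=1,\qquad \re f(1)=a .
\]
The linearization at $f=0$ is $f\mapsto(\im f,\re f(1))$, which is an
isomorphism. So there is a solution $f_{a,b}$ depending smoothly on $(a,b)$,
and $f_{a,0}$ is constant. The vector $v=if_{a,b}'(1)$ is tangent to $M$ at
$q=a+ik(a)$. By Hopf's lemma, the derivative of $\re v$ with respect to $b$
at $(0,0)$ is a positive multiple of the identity. Hence, for all small $a$,
these vectors cover a ball of fixed radius in $T_qM$. The curve
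$c(t)=f_{a,b}(1-t)$ has $c'(0)=Jv$. Also $u(c(t))\le Ct$, because
$u\circ f_{a,b}$ is subharmonic, uniformly bounded, and zero on the right
half of the circle.

Suppose that $q=\pi(p)$ is near $q_0$ and is a regular value of $\pi$. Since
$\pi$ is proper, Lemma~\ref{lem:good} applies near $q$, and the curves just
constructed give $F(v)\le C|v|$ on $T_qM$. The restriction of $\lambda_p(0)$
to $T_qM$ is a derivative of this convex homogeneous function, so it is
bounded by $C$. This bounds the complex linear form $\lambda_p(0)$ itself.

Finally, $\pi$ is an open map on the set of good points. By Sard's theorem,
the points above regular values are dense in that set, and the bound extends
by continuity.
\end{proof}

\begin{proposition}\label{prop:allgood}
Every point of $N_0$ is good.
\end{proposition}

\begin{proof}
Fix $p_0\in N_0$. Take $\eps$ in Lemma~\ref{lem:factor} so small that
Lemma~\ref{lem:bound} applies to the good points $\nu_sp$ with $|s|<\eps$ and
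$p$ near $p_0$. The row vector $\hat\lambda_p=\lambda_p\Gamma_p$ satisfies
$\hat\lambda_p\hat E_p=\theta_p$. By Cramer's rule it extends meromorphically
to $|z|<\eps$ and is real on the real axis. It has no poles for $\im z>0$,
and by symmetry none for $\im z<0$. It has no real poles either, since it is
bounded on the real axis off a discrete set. So $\hat\lambda_p$ is
holomorphic.

Choose $0<\eps'<\eps$ so that $\nu_{\pm\eps'}p_0$ are good. For $p$ near
$p_0$, the map $E_p$ has rank $n$ on the closed upper half of the circle
$|z|=\eps'$. Hence $\hat\lambda_p$ depends smoothly on $p$, uniformly on the
whole circle. By Cauchy's formula the same holds inside. Consequently
$\lambda_p(ir)$ and its first derivatives in $p$ remain bounded as $r\to0$.

For fixed $r>0$, equation \eqref{eq:lambda} gives the following identities
on $N$ near $p_0$, where $j$ labels coordinates on $\MC$:
\[
 \theta=\sum_j\lambda_{p,j}(ir)\,d\phi_p^j(ir),\qquad
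 d\theta=\sum_jd\lambda_{p,j}(ir)\wedge d\phi_p^j(ir).
\]
Evaluate them on vectors in $\ker d\pi_{p_0}$ and let $r\to0$. We find that
$\ker d\pi_{p_0}$ is an isotropic subspace of $\xi_{p_0}$. Its dimension is
at most $n-1$, so $d\pi_{p_0}$ has rank $n$.
\end{proof}

\subsection{Existence of totally real points}

\begin{lemma}\label{lem:exist}
Every open subset of $M$ that misses $M_0$ and is nonempty contains a
nonconstant holomorphic disc. Moreover, $M_0\neq\emptyset$.
\end{lemma}

\begin{proof}
Such an open set has a nonempty open subset on which $TM\cap JTM$ has
constant positive rank. Near a point $q$ of that subset, project complex
linearly onto $T_qM+JT_qM$. This exhibits $M$ as the graph of a smooth CR map
over a generic submanifold $M_1$ of positive CR dimension.

We use two standard facts \cite[Chapters II and VI]{BER}. Every neighborhood
of a point of $M_1$ contains a nonconstant holomorphic disc with boundary in
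$M_1$ (Bishop). Near that point, a smooth CR function is a uniform limit of
holomorphic polynomials (Baouendi--Treves). The CR map therefore extends to
small attached discs, and the graphs of the extensions are small nonconstant
discs with boundary in $M$. By the maximum principle $u$ vanishes on them, so
they lie in $M$.

Now let $\psi$ be smooth and strictly plurisubharmonic on $\MC$, and let
$\psi|_M$ attain its maximum at $q_0$. It suffices to show that no
nonconstant holomorphic disc $f$ in $M$ lies close to $q_0$. After
reparametrizing, we may assume $|f'(0)|=1$, so that
$\Delta(\psi\circ f)(0)\ge c>0$ with $c$ independent of $f$. Write
$f=\sigma\circ g$, where $\sigma$ is a fixed parametrization of $M$ near
$q_0$. Then $dg(0)$ is uniformly bounded, and so is $\Delta g(0)$, because
$\Delta f=0$. At $0$,
\[
 \Delta(\psi\circ f)=\operatorname{tr}d^2(\psi\circ\sigma)(dg,dg)
 +d(\psi\circ\sigma)(\Delta g).
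\]
At the maximum point, $\psi\circ\sigma$ has zero gradient and nonpositive
Hessian. The right side is thus less than $c$ if $f(0)$ is close to $q_0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We saw in Section~\ref{sec:contact} that $M$ is connected.
Lemmas~\ref{lem:exist}, \ref{lem:cont} and \ref{lem:factor} give
$M_0\ne\emptyset$ and $\dim M=n$. Proposition~\ref{prop:allgood} and
Lemma~\ref{lem:good} give regularity over $M_0$ and the metric. The boundary
curves $\phi_p(s)=\pi(\nu_sp)$ of the leaves are its geodesics.

Conversely, suppose that $u$ is regular over $U$. We argue as in
\cite[\S4]{DK}. The fields $X$ and $Y$ extend smoothly to the boundary above
$U$, with $X$ tangent to it and $Y$ pointing inward. At a given normal ray,
$X$ blows down to a vector $v\in TM$. The field $Y$ blows down to $Jv$, and
the normal component of $Jv$ spans the given ray. Thus $TM+JTM=T\MC$ along
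$U$. Since $\dim M=n$, we have $U\subset M_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
Suppose that $T_qM$ contains a complex line. In coordinates, this line
$\zeta\mapsto q+\zeta v$ is within $O(|\zeta|^2)$ of $M$, so
$u^2=o(|\zeta|^2)$ on it. But $u^2-c|\zeta|^2$ is subharmonic on the line for
some $c>0$ and vanishes at $0$. This contradicts the mean value inequality.
Hence $M_0=M$.
\end{proof}

\section{The Jacobi curves of a Finsler metric}\label{sec:finsler}

Let $(M,F)$ be a compact Finsler manifold, with unit tangent bundle
$\pi:N\to M$, Hilbert form $\theta$, and geodesic flow $\nu_s$. We recall
some standard facts \cite{BCS,DV}. A vector $v\in\xi_p=\ker\theta_p$
corresponds to the normal Jacobi field $y(s)=d\pi\,d\nu_s(v)$. In the
coordinates $(a,b)=(y(0),y'(0))$, the form $d\theta$ is given by
\eqref{eq:symp}. Locally, the frames can be chosen to depend smoothly on $p$.
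Since $y=\Cs_pa+\Sn_pb$, the \emph{Jacobi curve}
\begin{equation}\label{eq:jacobi}
 L_p(s):=d\nu_s^{-1}(\ker d\pi_{\nu_sp})\otimes\C
\end{equation}
equals $\{a=-A_p(s)b\}$ wherever $\Cs_p(s)$ is invertible. The Wronskian
identities $\Cs^T\Cs'=\Cs'^T\Cs$ and $\Cs^T\Sn'-\Cs'^T\Sn=I$ give
\begin{equation}\label{eq:wronski}
 A_p(0)=0,\qquad A_p'=(\Cs_p^T\Cs_p)^{-1}.
\end{equation}
For Riemannian metrics, the continuation of $A_p$ to a strip was introduced
in \cite{LS,Sz}. Its interpretation as a continuation of \eqref{eq:jacobi}
appears in \cite{HK}.

The definition of $R(F)$ requires no regularity of the continuations in $p$.
The next lemma supplies it.

\begin{lemma}\label{lem:A}
Suppose that $0<R\le R(F)$. There is $\delta>0$ such that every $A_p$ extends
holomorphically to
\[
 \Omega=\{|\im z|<R\}\setminus\{s\in\R:|s|\ge\delta\}.
\]
The extensions are locally bounded on $\Omega$, uniformly in $p$, and are
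smooth in $(p,z)$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $\Cs_p(s)$ is invertible and $\|A_p(s)\|<1$ for
$|s|\le\delta$ and all $p$. Then $A_p$ extends to $\Omega$ by reflection. For
a real unit vector $b$, the function $b^TA_pb$ vanishes at $0$ and omits
$(-\infty,-1]\cup[1,\infty)$. The complement of these slits is conformally a
disc, so the Schwarz--Pick lemma gives uniform bounds on compact subsets of
$\Omega$. As $A_p$ is symmetric, it is bounded too. Now apply
Lemma~\ref{lem:prop}.
\end{proof}

\begin{proposition}\label{prop:curv}
We have $R(F)>0$ if and only if \eqref{eq:curv} holds.
\end{proposition}

\begin{proof}
Up to an orthogonal change of frame, $K_{\nu_sp}(\cdot)=K_p(s+\cdot)$. So
\eqref{eq:curv} says that the $K_p$ extend to uniformly bounded holomorphic
functions on a fixed disc about $0$.

If they do, then so do the $A_p$, on a smaller disc. By \eqref{eq:wronski},
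$\im A_p(z)=(\im z)(I+O(|z|))$. Thus $L_p$ extends holomorphically, with
positive values, to an upper half-disc of fixed radius. The extensions
$d\nu_s^{-1}L_{\nu_sp}(z-s)$, $s\in\R$, agree on the real axis and hence on
their overlaps. Together they cover a strip of fixed height, and
\eqref{eq:siegel} gives $R(F)>0$.

Conversely, let $R(F)>0$. By Lemma~\ref{lem:A}, $G=(A_p')^{-1}$ and $G^{-1}$
are holomorphic and uniformly bounded on a fixed disc. On the real axis
$G=\Cs_p^T\Cs_p$ and $G'=2\Cs_p^T\Cs_p'$, so
\[
 \Cs_p'=\tfrac12\Cs_pG^{-1}G'.
\]
This linear equation extends $\Cs_p$ and $\Cs_p^{-1}$, with uniform bounds,
to a smaller disc. Hence it extends $K_p=-\Cs_p''\Cs_p^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c), and of necessity in (b)]
In a regular model $N_0=N$, and Lemma~\ref{lem:good} identifies $N$ with the
unit tangent bundle of $F$. The curve $L_p(z)=\ker E_p(z)$ is continuous for
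$0\le\im z<R$. It is holomorphic and positive in the interior, and it equals
\eqref{eq:jacobi} on $\R$. By \eqref{eq:siegel}, $R\le R(F)$.

A holomorphic function is determined by its boundary values on an interval,
so $F$ determines $L_p(z)$. By \eqref{eq:T01}, it determines the complex
structure of $N\times(0,R)$. Given an isometry $f:M\to M'$, the map
\[
 \Phi=\mu'\circ(df\times\mathrm{id})\circ\mu^{-1}
\]
is therefore a biholomorphism $\MC\setminus M\to\MC'\setminus M'$ with
$u=u'\circ\Phi$. It extends by $f$ to a homeomorphism $\MC\to\MC'$. A
continuous map that is holomorphic off a smooth submanifold of positive
codimension is holomorphic, by Morera's theorem. So $\Phi$ is biholomorphic.
It is unique because $M$ is totally real of dimension $n$. The converse is
immediate from \eqref{eq:F}.
\end{proof}

\section{Construction of the models}\label{sec:models}

Let $F$ be a smooth Finsler metric on a compact connected manifold $M$, and
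let $0<R\le R(F)$. We first put a complex structure on $N\times(0,R)$, and
then fill in $M$. The second step uses an idea of LeBrun and Mason
\cite{LM}: a complex structure that agrees with a given one to infinite order
on a blowup descends through the blowdown map.

For $z\in\Omega$, put $L_p(z)=\{a=-A_p(z)b\}$. By Lemma~\ref{lem:A}, these
spaces have local frames $\ell_j(p,z)$ that are smooth in $(p,z)$ and
holomorphic in $z$. They define a smooth complex subbundle
$\mathcal L_{(p,r)}=L_p(ir)$ on $N\times[0,R)$. Let $\bar Z=X+i\partial_r$,
where $X$ generates the geodesic flow.

\begin{lemma}\label{lem:inv}
We have $[\mathcal L,\mathcal L]\subset\mathcal L$ and
$[\bar Z,\mathcal L]\subset\mathcal L$.
\end{lemma}

\begin{proof}
For real $z=s$, the bundle $L(s)$ is the pullback under $\nu_s$ of the
complexified vertical bundle. Hence the vector fields on $N$
\[
 [\ell_j,\ell_k]\qquad\text{and}\qquad [X,\ell_j]-\partial_z\ell_j
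\]
are sections of $L(z)$ for $z\in(-\delta,\delta)$. Their wedge products with
$\ell_1\wedge\dots\wedge\ell_{n-1}$ are holomorphic in $z$, so they vanish on
all of $\Omega$. At $z=ir$, the second field is $[\bar Z,\ell_j]$.
\end{proof}

For $r>0$ the spaces $\mathcal L_{(p,r)}$ are positive Lagrangians. Thus
\eqref{eq:T01} defines an almost complex structure $J$ on $N\times(0,R)$,
which is integrable by Lemma~\ref{lem:inv}. It preserves $\xi$ and sends $X$
to $\partial_r$. So $u=r$ satisfies $d^cu=-\theta$. The form $dd^cu=-d\theta$
is pulled back from $N$ and is positive on $\xi$, which proves \eqref{eq:MA}.

Give $M$ any real analytic structure compatible with its smooth structure,
and let $(W,J_0)$ be a complexification \cite{WB}. The metric $F$ need not be
analytic for this structure. There is a smooth map
$\Psi:N\times[0,\eps)\to W$ with $\Psi(p,0)=\pi(p)$ such that
\begin{equation}\label{eq:flat}
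 \bar Z(f\circ\Psi)\ \text{is flat along $r=0$}
\end{equation}
for all local holomorphic functions $f$ on $W$. Indeed, \eqref{eq:flat}
prescribes the Taylor series $\sum_m(ir)^mX^m(f\circ\pi)/m!$ for
$f\circ\Psi$, and Borel's lemma gives local solutions. These agree to
infinite order on overlaps. We glue them with a partition of unity in a
Euclidean space containing $W$, and project back to $W$.

At $r=0$ we have $\partial_r\Psi=J_0\,d\pi(X_p)=J_0p$. By
Lemma~\ref{lem:blowup}(i), for small $\eps$ the map $\Psi$ lifts to a
diffeomorphism from $N\times[0,\eps)$ onto a neighborhood of the boundary in
the blowup of $W$ along $M$. Replace $W$ by the image of $\Psi$, and let
$J_1=\Psi_*J$ on $W\setminus M$.

\begin{lemma}\label{lem:descend}
The tensor $J_1$ extends smoothly to $W$, and $J_1-J_0$ is flat along $M$.
\end{lemma}

\begin{proof}
Let $f$ be a local $J_0$-holomorphic function, and put
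$g_j=\ell_j(f\circ\Psi)$. Then $g_j=0$ at $r=0$, because $\ell_j$ is vertical
there. By Lemma~\ref{lem:inv},
\[
 (X+i\partial_r)g_j=\ell_j\bar Z(f\circ\Psi)+\sum_kc_{jk}g_k ,
\]
with coefficients $c_{jk}$ that are smooth up to $r=0$. By \eqref{eq:flat}
and induction on the order of the $r$-derivative, each $g_j$ is flat. So
$d(f\circ\Psi)$ is flat on smooth sections of $\mathcal L\oplus\C\bar Z$.

Let $\Pi$ be the projection onto $T^{0,1}$ along $T^{1,0}$. Since
$\im A_p(ir)=r(I+O(r))$, the tensor $r\Pi$ is smooth up to $r=0$. Therefore
\[
 df\circ(J_1-J_0)\circ d\Psi=d(f\circ\Psi)\circ(J-i)=-2i\,d(f\circ\Psi)\circ\Pi
\]
is smooth and flat. The matrix $r(d\Psi)^{-1}$ is also smooth, because $\Psi$
is the blowdown map composed with a diffeomorphism. Letting $f$ run through
holomorphic coordinates, we see that the entries of $J_1-J_0$ pull back to
smooth flat functions on the blowup. Apply Lemma~\ref{lem:blowup}(ii).
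\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}(b)]
The structure $J_1$ is integrable on a dense set, hence on all of $W$. By the
Newlander--Nirenberg theorem, gluing $(W,J_1)$ to $N\times(0,R)$ by $\Psi$
produces a complex manifold $\MC$. Since $J_1=J_0$ along $M$, the submanifold
$M$ is totally real. The function $u$, extended by zero on $M$, is continuous
and proper. The blowup of $\MC$ is $N\times[0,R)$, with $u=r$ and
$d^cu=-\theta$, so $u$ is regular. The curves $\Psi(p,\cdot)$ show that the
limit \eqref{eq:F} equals $1$ on unit vectors $p$. Thus the induced metric is
$F$.

It remains to check that $\MC$ is Stein. As $M$ is totally real, the squared
distance to $M$ is smooth and strictly plurisubharmonic on $\{u<3\eps'\}$ for
some $\eps'>0$. Cut it off to a smooth function $\rho$ supported in that set,
without changing it on $\{u\le2\eps'\}$. Choose a smooth function $\chi$ on
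$[0,R)$ that vanishes on $[0,\eps']$, has $\chi',\chi''>0$ beyond $\eps'$,
and tends to infinity at $R$. For small $c>0$, the function $\chi(u)+c\rho$
is a smooth strictly plurisubharmonic exhaustion. By Grauert's theorem, $\MC$
is Stein.
\end{proof}

\begin{remark}\label{rem:ex}
Let $n\ge2$. If $F$ has constant flag curvature $\kappa$, then $A_p(z)$ is
$\tan(\sqrt\kappa z)/\sqrt\kappa$ times the identity, or $zI$ when
$\kappa=0$. Every smooth compact Finsler manifold of constant flag curvature
therefore has a regular model. The largest radius is $\infty$ if
$\kappa\ge0$, and $\pi/(2\sqrt{-\kappa})$ if $\kappa<0$.

For example, any smooth strongly convex norm $F$ on $\R^n$ gives the model
$u(x+iy)=F(y)$ on $\C^n/\mathbb Z^n$, and neither $F$ nor $u$ need be real
analytic. So Lempert's analyticity theorem \cite{L93} does not extend to
Finsler metrics, and condition \eqref{eq:curv} takes its place.
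\end{remark}

\end{document}
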